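# A short proof of the formula for the John–Nirenberg constant of BMO^p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavin and Vasyunin used Bellman functions to compute the John–Nirenberg constant of $\mathrm{BMO}^p$ on an interval for $p>2$. We give a short, elementary proof that covers all $p\ge1$ at once. It uses the rising sun lemma, one calculus identity and the triangle inequality in $L^p$. It also shows that the constant is attained in the weak-type John–Nirenberg inequality, as Slavin and Vasyunin conjectured.

## 1. Introduction

Fix $1\le p<\infty$. For a real function $\varphi$ on a bounded interval $Q$, let $\langle\varphi\rangle_J$ denote its average over $J$, and put
$$
\operatorname{osc}(\varphi,J)=\big\langle|\varphi-\langle\varphi\rangle_J|^p\big\rangle_J^{1/p},
\qquad
\|\varphi\|_{\mathrm{BMO}^p}=\sup_{\text{intervals }J\subset Q}\operatorname{osc}(\varphi,J).
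$$
Let $C(\varepsilon,p)$ be the supremum of $\langle e^{\varphi-\langle\varphi\rangle_J}\rangle_J$ over all intervals $J\subset Q$ and all $\varphi$ with $\|\varphi\|_{\mathrm{BMO}^p}\le\varepsilon$. The *John–Nirenberg constant* is
$$
\varepsilon_0(p)=\sup\{\varepsilon: C(\varepsilon,p)<\infty\}.
$$

Write $\|\cdot\|_p$ for the norm of $L^p(0,1)$, and set
$$
L(x)=\log\frac1x-1,\qquad \omega=\|L\|_p .
$$
The substitution $x=e^{-y}$ and an integration by parts give
$$
\omega^p=\frac1e\Big(\Gamma(p+1)+\int_0^1t^pe^t\,dt\Big)
=\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1 .
$$

**Theorem.** *For every $p\ge1$,*
$$
\varepsilon_0(p)=\omega=\left[\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1\right]^{1/p}.
$$
*More precisely, $C(\omega,p)=\infty$, and for $0\le\theta<1$,*
$$
\frac{e^{-\theta}}{1-\theta}\le C(\theta\omega,p)\le\frac{e^{2p\theta}}{1-\theta}. \tag{1}
$$

### Previous results

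John and Nirenberg [2] proved that $\varepsilon_0(p)>0$. Its exact value was found by Korenovskii [4] for $p=1$, by Slavin and Vasyunin [7] for $p=2$, by Slavin [6] for $1\le p\le2$, and by Slavin and Vasyunin [8, Theorem 1.2] for $p>2$.

To my knowledge, the proof in [8] is the only one available for $p>2$. It passes to a dual extremal problem for $A_\infty$ weights and constructs a Bellman function from four pieces that solve the Monge–Ampère equation. The boundaries between the pieces are determined by transcendental equations. After checking local convexity, it uses several results of [6]: Bellman induction, a limit theorem in the $A_\infty$ characteristic, and the norm of the logarithm.

The exponent $\varepsilon_0(p)$ was known to be attained in the weak-type inequality for $p=1$ ([4], with the best prefactor found by Lerner [5]), for $p=2$ (Vasyunin and Volberg [9]), and for $1<p<2$ [6]. Attainment for $p>2$ is conjectured in [8].

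### What is new

The main contribution is the proof in Section 2. It needs no Bellman function, no weights, no distinction between ranges of $p$, and no result from [6] or [8]. It also gives the explicit upper bound in (1) and settles the conjecture just mentioned (Corollary 4). We do not recover the Bellman function that [8] constructs along the way.

The outline is to rearrange the function and then bound the growth of its averages. This is the outline used by Klemes [3] and Korenovskii [4] for $p=1$, and Lemmas 1 and 3 are $L^p$ versions of the two steps in Klemes's argument. The new ingredient that produces the sharp constant for every $p$ is identity (4).

### Standard facts

For $\varphi\in L^1(0,1)$, let $\varphi^*$ be the nonincreasing function on $(0,1)$ with the same distribution as $\varphi$. No absolute value is taken. For every measurable $E\subset(0,1)$,
$$
\int_E\varphi\le\int_0^{|E|}\varphi^*. \tag{2}
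$$
We also use the following classical lemma of F. Riesz. A proof is recalled in the appendix.

**Rising sun lemma.** *If $\varphi\in L^1(0,1)$ and $\int_0^1\varphi\le0$, there is an open set $E\subset(0,1)$ such that $\varphi$ has mean zero on each component of $E$, and $\varphi\le0$ almost everywhere outside $E$.*

## 2. Proof of the theorem

### Rearrangement

**Lemma 1.** *Let $\|\varphi\|_{\mathrm{BMO}^p}\le N$ on $(0,1)$, and let $f=\varphi^*$. Then $\operatorname{osc}(f,(0,t))\le N$ for all $0<t\le1$.*

*Proof.* The case $t=1$ is immediate, so let $t<1$. Subtracting a constant, assume $\int_0^tf=0$. Then $\int_0^1\varphi\le0$ and $a:=-f(t)\ge0$. If $a=0$, then $f=0$ on $(0,t)$ and we are done. Assume $a>0$.

Take $E$ from the rising sun lemma. Summing over its components gives
$$
\int_E\varphi=0,\qquad \int_E|\varphi|^p\le N^p|E|.
$$
Also $|E|\le t$, since otherwise (2) would give $0\le\int_t^{|E|}f<0$.

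The function $h(y)=|y|^p+a^{p-1}y$ is nonpositive on $[-a,0]$ and nonnegative on $(-\infty,-a]$. Since $E$ contains almost all of $\{\varphi>0\}$, it follows that
$$
h(\varphi)\mathbf 1_{\{\varphi>-a\}}\le h(\varphi)\mathbf 1_E\quad\text{a.e.}
$$
Moreover, $\{f>-a\}\subset(0,t)$, and $h(f)=h(-a)=0$ on the rest of $(0,t)$. Therefore
$$
\int_0^t|f|^p=\int_0^th(f)=\int_{\{\varphi>-a\}}h(\varphi)
\le\int_Eh(\varphi)=\int_E|\varphi|^p\le N^pt. \qquad\square
$$

### Averaging over dilations

The next lemma is the main step. Integrating the centered dilates of any function over scales produces a multiple of $L$, up to a term bounded in $L^p$.

**Lemma 2.** *Let $f\in L^p(0,1)$ satisfy $\operatorname{osc}(f,(0,t))\le N$ for all $0<t\le1$, and let $F(t)=\frac1t\int_0^tf$. Then*
$$
F(s)-F(1)\le\frac N\omega\Big(\log\frac1s+2p\Big),\qquad 0<s\le1. \tag{3}
$$

*Proof.* For $0<x<1$, put
$$
u_t(x)=f(tx)-F(t),\qquad Hu(x)=\int_x^1u(y)\,\frac{dy}y .
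$$
The hypothesis says that $\|u_t\|_p\le N$. We also have Hardy's inequality $\|Hu\|_p\le p\|u\|_p$. Indeed, if $u$ is extended by zero, then $Hu(x)=\int_1^\infty u(rx)\,dr/r$, so Minkowski's inequality gives the constant $\int_1^\infty r^{-1/p}\,dr/r=p$.

Fix $x$ and consider
$$
V(t):=F(t)L(x)+Hu_t(x)=\int_{tx}^tf(y)\,\frac{dy}y-F(t).
$$
This function is absolutely continuous on $[s,1]$. Since $tF'(t)=f(t)-F(t)$, for almost every $t$ we have
$$
tV'(t)=f(t)-f(tx)-\big(f(t)-F(t)\big)=-u_t(x).
$$
Dividing by $t$ and integrating from $s$ to $1$ gives the following identity between functions of $x$:
$$
\boxed{\ \big(F(s)-F(1)\big)\,L=\int_s^1u_t\,\frac{dt}t+Hu_1-Hu_s .\ } \tag{4}
$$
Take $L^p$ norms. The left side has norm $\omega\,|F(s)-F(1)|$. By Minkowski's inequality, the right side has norm at most $N\log(1/s)+2pN$. $\square$

### The upper bound

Let $\|\varphi\|_{\mathrm{BMO}^p}\le\theta\omega$ with $0\le\theta<1$, and let $J\subset Q$. By restricting $\varphi$ to $J$ and changing variables affinely, we may assume $J=(0,1)$. Apply Lemmas 1 and 2 to $f=\varphi^*$. Since $f\le F$ and $F(1)=\langle\varphi\rangle_J$,
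$$
\big\langle e^{\varphi-\langle\varphi\rangle_J}\big\rangle_J
=\int_0^1e^{f(s)-F(1)}\,ds
\le e^{2p\theta}\int_0^1s^{-\theta}\,ds=\frac{e^{2p\theta}}{1-\theta}.
$$
This is the upper bound in (1), and it shows that $\varepsilon_0(p)\ge\omega$.

### Sharpness

**Lemma 3.** *Let $g\in L^p(I)$ be nonincreasing on a bounded interval $I$. If $J\subset I$ is an interval with $\langle g\rangle_J=\langle g\rangle_I$, then $\operatorname{osc}(g,J)\le\operatorname{osc}(g,I)$.*

*Proof.* We may assume that both averages are $0$, that $|I\setminus J|>0$, and that $g$ is not constant on $J=(\alpha,\beta)$. Then $g$ also has mean zero on $I\setminus J$. By monotonicity, this forces both $\alpha$ and $\beta$ to be interior points of $I$.

Let $\ell$ be the affine function that agrees with $|y|^p$ at $y=g(\alpha)$ and $y=g(\beta)$. By convexity, $|g|^p\le\ell(g)$ on $J$ and $|g|^p\ge\ell(g)$ on $I\setminus J$. Hence
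$$
\langle|g|^p\rangle_J\le\ell(0)\le\langle|g|^p\rangle_{I\setminus J},
$$
which implies $\langle|g|^p\rangle_J\le\langle|g|^p\rangle_I$. $\square$

Regard $L$ as a function on $(0,\infty)$. Since $L(tx)=L(x)-\log t$ and $\int_0^1L=0$, for every $t>0$ we have
$$
\langle L\rangle_{(0,t)}=-\log t,\qquad \operatorname{osc}(L,(0,t))=\omega .
$$
Given $J=(\alpha,\beta)\subset(0,1)$, choose $t$ with $-\log t=\langle L\rangle_J$. Then $t\ge\beta$, because $\langle L\rangle_J\le\langle L\rangle_{(0,\beta)}$. Lemma 3 gives $\operatorname{osc}(L,J)\le\omega$. Thus, on $(0,1)$,
$$
\|L\|_{\mathrm{BMO}^p}=\omega .
$$
Consequently $C(\theta\omega,p)\ge\int_0^1e^{\theta L}$. This integral equals $e^{-\theta}/(1-\theta)$ for $\theta<1$ and is infinite for $\theta=1$. The theorem is proved. $\blacksquare$

## 3. Consequences

The first corollary confirms the conjecture of [8] for $p>2$. For $p\le2$, better prefactors are available in [5, 6, 9], at least when $p=1$ or $p$ is not too close to $1$.

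**Corollary 4 (weak type with the sharp exponent).** *Let $p\ge1$ and $0<N=\|\varphi\|_{\mathrm{BMO}^p}<\infty$. For every interval $J\subset Q$ and every $\lambda\ge0$,*
$$
\big|\{x\in J:|\varphi(x)-\langle\varphi\rangle_J|\ge\lambda\}\big|
\le 2e^{2p}\,e^{-\omega\lambda/N}\,|J| .
$$
*The number $\omega$ cannot be increased, whatever the prefactor.*

*Proof.* Assume $J=(0,1)$. Let $f=\varphi^*$, and let $s$ be the measure of $\{\varphi-\langle\varphi\rangle_J\ge\lambda\}$. If $s>0$, then $F(s)-F(1)\ge\lambda$, so (3) gives $s\le e^{2p}e^{-\omega\lambda/N}$. Apply the same bound to $-\varphi$ and add. The last assertion follows from $|\{x\in(0,1):L(x)\ge\lambda\}|=e^{-1-\lambda}$. $\square$

We also recover the other BMO theorem of [8], its Theorem 1.3. Let $\varepsilon_\varphi$ be the supremum of those $\varepsilon$ for which $e^{\varepsilon\varphi}\in A_\infty$, that is, for which
$$
\sup_J\big\langle e^{\varepsilon(\varphi-\langle\varphi\rangle_J)}\big\rangle_J<\infty.
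$$

**Corollary 5 (distance to $L^\infty$; [6, 8]).** *For $p\ge1$ and $\varphi\in\mathrm{BMO}(Q)$,*
$$
\inf_{b\in L^\infty(Q)}\|\varphi-b\|_{\mathrm{BMO}^p}\ge\frac{\omega}{\min\{\varepsilon_\varphi,\varepsilon_{-\varphi}\}},
$$
*and this inequality is sharp.*

*Proof.* Subtracting a bounded function does not change $\varepsilon_{\pm\varphi}$. The theorem applied to multiples of $\varphi-b$ therefore gives $\varepsilon_{\pm\varphi}\ge\omega/\|\varphi-b\|_{\mathrm{BMO}^p}$, which proves the inequality.

For $\varphi=L$ on $(0,1)$, the left side is at most $\omega$. The right side is at least $\omega$, because $\varepsilon_L\le1$. So equality holds. $\square$

Finally, Klemes [3] proved the next statement for $p=1$ and asserted that a similar approach works for $p>1$. Abdrakhmanov, Slavin and Zatitskii [1] report that they could not extend his argument, and they prove the analogue for a different, equivalent norm. Lemmas 1 and 3 confirm Klemes's assertion.

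**Corollary 6.** *On $(0,1)$, $\|\varphi^*\|_{\mathrm{BMO}^p}\le\|\varphi\|_{\mathrm{BMO}^p}$ for every $p\ge1$.*

*Proof.* Let $f=\varphi^*$ and $J=(\alpha,\beta)$. Replacing $\varphi$ by $-\varphi$ and reflecting $J$ about $1/2$ if necessary, assume $\langle f\rangle_J\ge F(1)$. Since also $\langle f\rangle_J\le F(\beta)$, there is $t\in[\beta,1]$ with $F(t)=\langle f\rangle_J$. By Lemmas 3 and 1,
$$
\operatorname{osc}(f,J)\le\operatorname{osc}(f,(0,t))\le\|\varphi\|_{\mathrm{BMO}^p}. \qquad\square
$$

## Appendix: proof of the rising sun lemma

Let $G(x)=\int_0^x\varphi$ and $M(x)=\min\{0,\max_{[x,1]}G\}$. The function $M$ is continuous and nonincreasing, and it agrees with $G$ at $0$ and $1$. So $E=\{G\ne M\}$ is an open subset of $(0,1)$.

If $G(x)>M(x)$, then $G(x)>0$, so $M=0$ near $x$. If $G(x)<M(x)$, then $G(x)<\max_{[x,1]}G$, so this maximum is unchanged when $x$ moves slightly. Hence $M$ is constant on each component of $E$. Since $G=M$ at the endpoints of a component, $\varphi$ has mean zero on it.

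On the complement of $E$, the function $G=M$ is nonincreasing. This set has at most countably many isolated points, so $\varphi=G'\le0$ almost everywhere on it. $\square$
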